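# Contracts for Experimentation with Inconclusive News

Claude

*Autonomous unpublished manuscript*

**Abstract:** How much must a principal pay an agent to experiment when a success does not settle whether the project is good? We study a Poisson bandit with recurring successes, hidden effort, and limited liability. Secret shirking leaves the agent permanently more optimistic than the principal. For every bounded or gamma prior on the success rate and every discount rate, we find the cheapest contract that implements efficient experimentation. It pays an explicit positive bonus for each success, and we verify it against all deviations. The solution extends to the Gittins index allocation among several agents. With priors spread over an interval, the rent of a patient agent converges to his effort cost times the logarithm of his advantage over the best alternative. We also derive the profit-maximizing contract for gamma and two-point priors under conditions on the primitives.

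**Journal of Economic Literature codes:** D82, D83, D86, O31

## 1. Introduction

Many projects are learned about through repeated successes. A laboratory screening compounds, for example, produces occasional hits. Each hit is valuable and encouraging, but a poor screening method also produces some. The sponsor must decide how long to continue without knowing whether a dry spell reflects a poor method or low effort.

Contract theory offers detailed guidance when the first success resolves the uncertainty or ends the project. An agent who shirks then holds a private belief only until he succeeds. With inconclusive news, as in the Poisson bandit of Keller and Rady (2010), his private belief survives every success and affects every later incentive constraint. To our knowledge, a basic question has remained open in this model: *what is the cheapest way to induce efficient experimentation?*

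Our model features a principal who commits to a contract and a risk-neutral agent protected by limited liability. Successes arrive at an unknown rate multiplied by hidden effort. The principal may use any history-dependent transfers and may pause or terminate the project at random.

Our first main result answers the question for all bounded and gamma priors. A single family of deviations bounds the agent's rent from below under every mechanism (Theorem 1). Explicit bonuses attain this bound for stopping rules under which earlier successes never hurt the agent (Theorem 2). For the efficient rule these bonuses are always positive, so they satisfy limited liability (Theorem 3).

Our second main result concerns profit. The bound turns the principal's problem into an optimal stopping problem with a history-dependent markup on the cost of effort. We show that its solution is the optimal mechanism for gamma priors whose standard deviation is at most the discount rate, and for two-point priors in two parameter regions (Theorem 4). With a gamma prior, the date of the first success fixes the markup forever. We do not solve the profit problem for all parameters.

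We also find the cheapest implementation of the Gittins index policy among heterogeneous agents (Theorem 5). Rents survive even when the parties are so patient that learning takes a negligible share of the relationship. They then take a logarithmic form (Theorem 6).

### 1.1. Literature Review

Our paper contributes to the study of moral hazard in experimentation. In Bergemann and Hege (1998, 2005), Bonatti and Hörner (2011), Hörner and Samuelson (2013), and Halac, Kartik, and Liu (2016), one success ends the project. Ely, Georgiadis, and Rayo (2025) derive minimal rewards for one success with a more general arrival distribution, and Moroni (2022) studies successive milestones. Li (2026) adds a privately observed finding before the single success. The closest paper with inconclusive successes is Wolf (2016). His project pays off once a fixed set of stages is complete, early milestones are informative about later ones, and deadlines depend on the timing of successes. We allow unboundedly many successes and general priors.

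We also contribute to the literature on implementing a given experimentation plan at least cost. Manso (2011) solves a two-period bandit, and Klein (2016) a continuous-time model in which only a true hypothesis yields honest successes. Both give the agent a second productive technology, which we do not. Bhaskar and Mailath (2019) study belief manipulation under spot contracts, and Kwon (2012) under a partially persistent state. Prat and Jovanovic (2014), DeMarzo and Sannikov (2017), and He, Wei, Yu, and Gao (2017) study long-term contracts with Gaussian learning, where effort does not affect how much is learned. Our variable $\xi$ is the counterpart of their information rent.

Finally, our proofs use several existing devices. For a single conclusive breakthrough, Qiu and Snyder (2026, Section 5) obtain the cheapest reward under an independent random horizon by averaging fixed-horizon rewards, and they treat rivals' outcomes as such a horizon. We use both steps. Our fixed-horizon verification adapts the envelope and monotonicity method of Pavan, Segal, and Toikka (2014). Our treatment of the index policy uses the product formula of Whittle (1980) and the prevailing charge of Weber (1992).

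## 2. Model

### 2.1. Environment

A principal hires an agent to operate a project with unknown rate $\Lambda\ge0$. They share a prior $G$ with finite moments of all orders. The agent chooses effort $a_t\in[0,1]$ at flow cost $ca_t$, where $c>0$. Successes arrive at rate $\Lambda a_t$, and each is worth $v>0$ to the principal.

### 2.2. Information and Strategies

Successes are public. Let $N_t$ count them, let $t_1$ be the date of the first, and call the path of $N$ the *record*. Effort is private, and a strategy is a predictable effort process. Write $x_t=\int_0^t a_s\,ds\le t$.

After $n$ successes and cumulative effort $x$, the posterior is proportional to $\lambda^ne^{-\lambda x}G(d\lambda)$. Define
$$
L(n,x)=\mathbb E[\Lambda^ne^{-\Lambda x}],\qquad h(n,x)=\frac{L(n+1,x)}{L(n,x)},\qquad \gamma(n,x)=h(n+1,x)-h(n,x).
$$
Thus $h$ is the posterior mean and $\gamma$ is its jump at a success. The posterior variance is $\operatorname{Var}(n,x)=h\gamma$, and
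$$
\partial_xL=-hL,\qquad \partial_xh=-h\gamma. \tag{1}
$$
From the agent's viewpoint, successes have intensity $a_th(N_{t-},x_t)$. Under full effort we write $h_t=h(N_t,t)$ and $\gamma_t=\gamma(N_t,t)$. Expectations refer to full effort unless stated otherwise.

**Assumption 1 (Inconclusive news).** The support of $G$ contains at least two positive rates, and $\bar\gamma=\sup\gamma$ is finite.

The first part makes $\gamma>0$. The second holds for all priors with bounded support and all gamma priors, and it implies $h(n,x)\le h(0,0)+n\bar\gamma$. Every posterior inherits the assumption, which we maintain throughout.

### 2.3. Payoffs

Both parties are risk neutral and discount at rate $r>0$. Transfers to the agent are nonnegative, and his outside option is zero. His *rent* $U$ is his expected discounted pay net of effort costs. The principal's profit is total surplus minus $U$.

### 2.4. Mechanisms

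The principal commits to transfers and to the fraction of capacity at which the project is open. Both may depend on the record and on randomization. We measure $t$ in *operating time*, which equals calendar time while the project has always been fully open. After termination we extend the record fictitiously, without payoff consequences.

Let $q_t$ be the expected discount factor at the date when operating time $t$ is reached, given the record up to $t$. The factor is zero if $t$ is never reached. Then $e^{rt}q_t$ is nonincreasing and lies in $[0,1]$. Let $w\ge0$ be expected discounted pay given the entire record. A strategy $a$ that depends only on the record earns
$$
\mathbb E^a\Big[w-c\int_0^\infty q_ta_t\,dt\Big].
$$
A mechanism *implements* $q$ if full effort is optimal. A *stopping rule* $\tau$ corresponds to $q_t=e^{-rt}\mathbf 1\{t<\tau\}$. Since $e^{rt}q_t=\int_0^1\mathbf 1\{e^{rt}q_t>u\}\,du$, every $q$ is an average of stopping rules.

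Requiring full effort does not lower profit. A pure effort plan is a function of the public history, so the principal can open the project at exactly the planned intensity, which only removes deviations. If the agent mixes, she can select one of his plans that gives her at least the average profit.

## 3. Inconclusive News: The Cost of Experimentation

We first describe efficient experimentation. We then bound the rent under every mechanism and construct bonuses that attain the bound.

### 3.1. Primer: Observable Effort

For a cutoff $g>0$, define the value of operating from state $(n,x)$ by
$$
W_g(n,x)=\sup_\tau\ \mathbb E_{n,x}\int_x^\tau e^{-r(t-x)}(h_t-g)\,dt .
$$
Efficient surplus is $vW_{c/v}(0,0)$. With $\inf\varnothing=\infty$, let
$$
T_n(g)=\inf\{x\ge0:h(n,x)[1+W_g(n+1,x)]\le g\},\qquad \tau^g=\inf\{t:t\ge T_{N_t}(g)\}.
$$

**Lemma 1 (Efficient stopping).**

1. *Pauses and partial effort do not raise $W_g$.*
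2. *From every state, $\tau^g$ is the earliest optimal stopping rule. The deadline $T_n(g)$ is nondecreasing in $n$, and continuous and nonincreasing in $g$. If $0<T_n<\infty$, then*
$$
h(n,T_n)[1+W_g(n+1,T_n)]=g. \tag{2}
$$
3. *There is $\underline h>0$ such that $h(n,x)\ge\underline h$ whenever $x<T_n(g)$.*

These facts are standard, and Appendix A gives a short proof. The rule $\tau^g$ continues while the project's Gittins index exceeds $g$.

### 3.2. A Lower Bound on Rent

Along each record, define
$$
M_t=\begin{cases}\dfrac{1-L(0,t)}{L(1,t)},&t\le t_1,\\[3mm] M_{t_1}\exp\Big(\displaystyle\int_{t_1}^t\gamma_s\,ds\Big),&t>t_1,\end{cases}
\qquad\qquad \kappa_t=\gamma_tM_t .
$$
We call $\kappa_t$ the *markup*. By (1), $M$ solves
$$
\dot M_t=\gamma_tM_t+\frac{\mathbf 1\{N_t=0\}}{L(0,t)},\qquad M_0=0. \tag{3}
$$

**Theorem 1 (Lower bound).** *Every mechanism that implements $q$ leaves the agent*
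$$
U\ge c\,\mathbb E\int_0^\infty q_t\kappa_t\,dt. \tag{4}
$$

*Proof.* We construct a deviation that scales down the probability of every nonempty record by the same factor. We may assume $U<\infty$.

**Step 1: The deviation.** Fix $\varepsilon\in(0,1)$. Let the agent choose cumulative effort $x^\varepsilon_t$ according to
$$
L(0,x^\varepsilon_t)=\varepsilon+(1-\varepsilon)L(0,t)\quad(t\le t_1),\qquad\qquad
\dot x^\varepsilon_t=\frac{h(N_t,t)}{h(N_t,x^\varepsilon_t)}\quad(t>t_1).
$$
Before $t_1$, this gives $x_t^\varepsilon\le t$ and $\dot x^\varepsilon_t=(1-\varepsilon)L(1,t)/L(1,x_t^\varepsilon)\le1$. After $t_1$, the solution cannot cross the solution $x_t=t$. Since $h$ decreases in $x$, effort again lies in $[0,1]$.

The probability of no success by $t$ is $\varepsilon+(1-\varepsilon)L(0,t)$. After the first success the intensity is $h(N_t,t)$, as under full effort. Hence the law of the record is a mixture, with weight $1-\varepsilon$ on the full-effort law and weight $\varepsilon$ on the empty record.

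**Step 2: Its payoff.** By limited liability, expected pay is at least $(1-\varepsilon)\mathbb Ew$. Expected effort cost is
$$
(1-\varepsilon)\,c\,\mathbb E\int_0^\infty q_t\,\frac{h(N_t,t)}{h(N_t,x_t^\varepsilon)}\,dt .
$$
On $\{N_t\ge1\}$ this is immediate from Step 1. On $\{N_t=0\}$ it follows from
$$
L(0,x_t^\varepsilon)\,\dot x_t^\varepsilon=(1-\varepsilon)L(0,t)\,\frac{h(0,t)}{h(0,x_t^\varepsilon)}.
$$
The deviation earns at most $U$, which rearranges to
$$
U\ge(1-\varepsilon)\,c\,\mathbb E\int_0^\infty q_t\,\frac1\varepsilon\Big[1-\frac{h(N_t,t)}{h(N_t,x^\varepsilon_t)}\Big]dt. \tag{5}
$$

**Step 3: The limit.** Fix a record and differentiate $t-x_t^\varepsilon$ at $\varepsilon=0$. Before $t_1$ the derivative is $(1-L(0,t))/L(1,t)$. Afterwards it grows at rate $\gamma_t$, by (1) and the linearized differential equation. The derivative is therefore $M_t$, and the nonnegative integrand in (5) converges to $q_t\gamma_tM_t$. Fatou's lemma gives (4). ∎

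The deviating agent works slightly less until his first success. From then on he is more optimistic than the principal, so he can deliver the expected performance with less effort. His advantage compounds at rate $\gamma_t$, and $\kappa_t$ measures the effort it saves.

### 3.3. Attaining the Bound

Let $S$ be a finite unordered list of dates, and let $S+t$ denote the list with $t$ added. For a stopping rule $\tau$, let $T(S)$ be the date at which it stops when successes occur exactly at $S$. Call $\tau$ *monotone* if:

- (i) $T(S)$ is nonincreasing in each entry of $S$;
- (ii) for some $\underline h>0$, $h(|S|,x)\ge\underline h$ whenever $x<T(S)$.

Condition (i) says that an earlier success never shortens the project. Condition (ii) ensures integrability. By Lemma 1, every $\tau^g$ is monotone.

Under $\mathbb E_{S,x}$, the project restarts at date $x$ with the posterior of state $(|S|,x)$. The agent works fully, new successes are added to the list, and $\tau$ is the first $t\ge x$ with $t\ge T(S_t)$. Define
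$$
\xi(S,x)=c\,\mathbb E_{S,x}\int_x^\tau e^{-r(t-x)}\gamma_t\,e^{\int_x^t\gamma_sds}\,dt,\qquad
V(S,x)=\int_x^\infty e^{-r(y-x)}\xi(S,y)\,dy. \tag{6}
$$
A success at date $t$, following successes at $S$, earns the bonus
$$
B(S,t)=\frac{c+\xi(S,t)}{h(|S|,t)}+V(S,t)-V(S+t,t). \tag{7}
$$

**Theorem 2 (Global incentive compatibility).** *Let $\tau$ be monotone. Under the bonuses (7), full effort is optimal among all strategies, and the agent's rent is*
$$
V(\varnothing,0)=c\,\mathbb E\int_0^\tau e^{-rt}\kappa_t\,dt<\infty .
$$
*If the bonuses are nonnegative, no mechanism implements $\tau$ at lower cost.*

The proof is in Appendix A. Here $V$ is the agent's continuation value and $\xi$ is the marginal value of having secretly worked less. The first term of (7) compensates him for effort and for giving up that advantage. The remaining terms deduct the reward he receives through better continuation.

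The difficulty is that the agent can shirk repeatedly, in response to his successes. We treat discounting as a random horizon and reveal the horizon to him, which can only help him. For a fixed horizon, shirking amounts to overstating how much effort each success took. Monotonicity makes every such overstatement unprofitable.

### 3.4. Efficient Experimentation

It remains to check limited liability. Under $\tau^g$, the functions in (6) and (7) depend on the history only through $n=|S|$ and the date. Write $T_n=T_n(g)$.

**Theorem 3 (Cheapest efficient contract).** *For every $g>0$, and in particular for the efficient cutoff $g=c/v$, the least rent among all mechanisms that implement $\tau^g$ is*
$$
R(g)=c\,\mathbb E\int_0^{\tau^g}e^{-rt}\kappa_t\,dt .
$$
*It is attained by paying, for success number $n+1$ at date $t<T_n$,*
$$
B(n,t)=\int_t^{T_n}re^{-r(s-t)}\frac{c}{h(n,s)}\,ds+e^{-r(T_n-t)}\Big[\frac{c}{h(n,T_n)}-V(n+1,T_n)\Big], \tag{8}
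$$
*where the last term is absent if $T_n=\infty$. The bracket is at least $c/g$, so every bonus is positive.*

*Proof.* Appendix A shows that (7) reduces to (8). By Theorems 1 and 2, it suffices to bound the bracket.

Restart the problem at state $(n+1,T_n)$, taking the posterior as the prior. By Theorem 2, $V(n+1,T_n)$ equals the lower bound (4) for $\tau^g$ in the restarted problem. By Lemma 1, paying $c/g$ per success also implements that rule, with rent $(c/g)W_g(n+1,T_n)$. Theorem 1 and (2) therefore give
$$
V(n+1,T_n)\le\frac cg\,W_g(n+1,T_n)=\frac{c}{h(n,T_n)}-\frac cg .\qquad∎
$$

The theorem also determines exactly when hidden effort is costless.

**Corollary 1 (Minimum wealth).** *Suppose the agent can pledge wealth $\omega$ at date zero. The principal can obtain the entire efficient surplus if and only if $\omega\ge R(c/v)$.*

*Proof.* If $\omega\ge R(c/v)$, she charges the fee $R(c/v)$ and pays (8). Conversely, obtaining the entire surplus requires zero rent and an efficient $q$. An efficient $q$ is an average of optimal stopping rules, so $q_t\ge e^{-rt}\mathbf 1\{t<\tau^{c/v}\}$. Theorem 1, applied to the nonnegative payment $w+\omega$, gives $\omega\ge R(c/v)$. ∎

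## 4. Profit Maximization: Optimal Mechanism

We now let the principal choose the stopping rule. Every $q$ is an average of stopping rules, so Theorem 1 bounds her profit under any mechanism by
$$
\sup_\tau\ \mathbb E\int_0^\tau e^{-rt}\big[vh_t-c(1+\kappa_t)\big]dt. \tag{9}
$$
Let $\tau^*$ be the earliest maximizer. Call the environment *regular* if $\gamma(n+1,x)\le\gamma(n,x)$ whenever $x<T_n(c/v)$. Regularity says that additional successes have diminishing effects on the posterior mean.

**Theorem 4 (Optimal mechanism).** *In a regular environment, $\tau^*$ is monotone and $\tau^*\le\tau^{c/v}$. If its bonuses (7) are nonnegative, then $\tau^*$ and these bonuses maximize profit among all mechanisms. Regularity and nonnegativity both hold in each of the following cases.*

- *(a) The prior is gamma with shape $\alpha$ and rate $\beta$, and $r\ge\sqrt\alpha/\beta$.*
- *(b) The prior has support $\{\lambda_0,\lambda_1\}$ with $0<\lambda_0<g=c/v<\lambda_1$, and*
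$$
\frac{rg}{r+\lambda_1-g}\ \ge\ \max\Big\{\sqrt{\lambda_0\lambda_1},\ \frac{\lambda_1(\lambda_1-\lambda_0)^2}{4r^2}\Big\}.
$$
- *(c) The prior has support $\{\lambda_0,\lambda_1\}$ with $c/v<\lambda_1$, and $\lambda_0>0$ is below a threshold depending only on $(\lambda_1,r,c/v)$.*

The proof is in Appendix B. Under regularity, an earlier success raises the posterior mean and slows the growth of the agent's private advantage. Both effects favor continuation, so Theorem 2 applies.

**Example 1 (Gamma prior).** Here $h(n,x)=(\alpha+n)/(\beta+x)$ and $\gamma=1/(\beta+x)$. Substitution gives
$$
\kappa_t=\frac1\alpha\Big[\Big(1+\frac{t\wedge t_1}{\beta}\Big)^{\alpha}-1\Big]. \tag{10}
$$
The markup rises until the first success and is constant afterwards. From then on the principal follows the efficient rule for effort cost $c(1+\kappa_{t_1})$. Two projects with the same posterior thus face different cutoffs, and a slow start is never forgiven.

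## 5. Robustness: Several Agents

Suppose now that finitely many agents have independent rates $\Lambda_i$ and parameters $(G_i,c_i,v_i)$. The principal divides at most one unit of capacity among their projects. All successes are public, and each agent's pay may depend on all records. Implementation requires full effort to be a Nash equilibrium.

For $y\ge0$, let $\tau_j(y)$ be the rule $\tau^g$ for project $j$ with $g=(c_j+y)/v_j$, measured in its own operating time. The running minimum of the project's net index, floored at zero, is
$$
Y_j(t)=\inf\{y\ge0:\tau_j(y)\le t\}.
$$
The *index policy* gives capacity to the projects with the highest $Y_j$ while that value is positive. It maximizes total surplus (El Karoui and Karatzas, 1994; Kaspi and Mandelbaum, 1998). If $y=Y_i(t)>0$, project $i$ reaches operating time $t$ at calendar date
$$
t+\sum_{j\ne i}\tau_j(y), \tag{11}
$$
apart from ties, which have probability zero.

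Let $Z$ be an independent exponential variable with rate $r$, and define
$$
\Gamma_i=\inf\Big\{y\ge0:\sum_{j\ne i}\tau_j(y)<Z\Big\}.
$$
The variable $\Gamma_i$ converts the delay caused by rivals into a random cutoff that agent $i$ cannot influence. Let $B_i^y$ be his bonus (8) for cutoff $(c_i+y)/v_i$. Let $\mathcal G_y$ be generated by each rival $j$'s record up to $\tau_j(y)$.

**Theorem 5 (Cheapest implementation of the index policy).** *Every mechanism that implements the index policy leaves agent $i$ a rent of at least*
$$
U_i^*=\mathbb E\Big[R_i\Big(\frac{c_i+\Gamma_i}{v_i}\Big)\Big].
$$
*These bounds are attained simultaneously by paying agent $i$, for his success number $n+1$ at operating time $t$, the positive bonus*
$$
\mathbb E\big[B_i^{\Gamma_i}(n,t)\,\big|\,\mathcal G_y,\ \Gamma_i<y\big]\quad\text{evaluated at } y=Y_i(t). \tag{12}
$$

Our last result evaluates these rents when the parties are patient.

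**Theorem 6 (Logarithmic rent).** *Suppose each $G_i$ is atomless with support $[\underline\lambda_i,\bar\lambda_i]\subset(0,\infty)$. Define*
$$
\Lambda_i^*=\max\Big\{\underline\lambda_i,\ \frac{c_i+\max_{j\ne i}(v_j\Lambda_j-c_j)^+}{v_i}\Big\},
$$
*where the inner maximum is zero if there are no rivals. Then*
$$
\lim_{r\downarrow0}\ rU_i^*=c_i\,\mathbb E\Big[\Big(\log\frac{\Lambda_i}{\Lambda_i^*}\Big)^+\Big].
$$

Both proofs are in Appendix C. Agent $i$ is retained in the limit when his rate exceeds the critical level $\Lambda_i^*$. A piece rate that just covered his cost at that level would leave him the flow rent $c_i(\Lambda_i/\Lambda_i^*-1)$. The optimal contract reduces this to a logarithm. No implementation of the index policy removes the rent, although nobody has private information in equilibrium.

## 6. Conclusion

What does efficient experimentation cost when news is inconclusive? The principal must pay the cost of effort plus a markup that can be computed from the public record. Success bonuses attain this cost, with one agent or several. Wages, severance pay, and deferred compensation cannot reduce it.

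One part of the design problem remains open. Outside the cases in Theorem 4, the maximizer of (9) may fail to be monotone or may call for negative bonuses. Expression (9) still bounds profit, but we have not identified the optimal mechanism there.

## Appendix A: Omitted Proofs in Section 3

We use the following fact (Peskir and Shiryaev, 2006, Section 2). If the gain process is continuous on $[0,\infty]$ and dominated by an integrable variable, the first date at which the option to continue has zero value is the earliest optimal stopping time.

### Proof of Lemma 1

For part 1, index time by cumulative effort. Pauses and partial effort multiply the discount factor by an adapted nonincreasing process in $[0,1]$. As in Section 2.4, the payoff is an average of payoffs from stopping rules.

For part 2, a fixed rule has value $\mathbb E_{n,x}[(\Lambda-g)D(\Lambda)]$, where $D\in[0,1/r]$ is its expected discounted duration. These values are locally equicontinuous in $(x,g)$, so $W_g(n,x)$ is continuous.

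Next, let $n'\ge n$ and $x'\le x$. An operator starting at $(n',x')$ can reproduce the law of successes from $(n,x)$. After elapsed time $s$, $k$ new successes, and new effort $e\le s$, he works at rate $h(n+k,x+s)/h(n'+k,x'+e)\le1$. By part 1, $W_g(n',x')\ge W_g(n,x)$.

Conditioning on the next success gives
$$
W_g(n,x)=\sup_{T\ge x}\int_x^Te^{-r(t-x)}\frac{L(n,t)}{L(n,x)}\Big\{h(n,t)[1+W_g(n+1,t)]-g\Big\}dt .
$$
The term in braces is continuous and strictly decreasing in $t$ and $g$, and it is increasing in $n$. Hence $W_g(n,x)>0$ exactly when $x<T_n(g)$, and part 2 follows.

For part 3, note that $W_g(n+1,x)\le(h(n,x)+\bar\gamma)/r$. Thus $x<T_n(g)$ implies $g<h[1+(h+\bar\gamma)/r]$, which bounds $h$ away from zero. ∎

### Proof of Theorem 2

Fix a horizon $\sigma<\infty$. Define $\xi^\sigma$, $V^\sigma$, and $B^\sigma$ by (6) and (7), with $r=0$ and with $T(S)\wedge\sigma$ in place of $T(S)$. Throughout, $n=|S|$.

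**Step 1: Integrability.** Under full effort, the posterior moments of $\Lambda$ are martingales, and $h_t$ jumps by $\gamma_t$ at rate $h_t$. The posterior variance therefore has drift $-h_t\gamma_t^2=-\gamma_t\operatorname{Var}_t$. It follows that $\operatorname{Var}_t\,e^{\int_x^t\gamma_sds}$ is a nonnegative local martingale, hence a supermartingale. Before termination, $\gamma_t\le\operatorname{Var}_t/\underline h$. Using also $\operatorname{Var}=-\partial_xh$, we obtain
$$
\xi(S,x)\le\frac{c\operatorname{Var}(n,x)}{r\underline h},\qquad
\xi^\sigma(S,x)\le\frac{c\sigma\operatorname{Var}(n,x)}{\underline h},\qquad
V^\sigma(S,x)\le\frac{c\sigma h(n,x)}{\underline h}. \tag{13}
$$
So $V^\sigma$ and $|B^\sigma|$ are at most a constant times $(1+\sigma)(1+n)$ before termination. Under every strategy, $\mathbb E^a[N_\sigma^2]=O(1+\sigma^2)$. All sums and integrals below therefore have absolute expectations bounded by a polynomial in $\sigma$.

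**Step 2: Overstating effort does not pay.** Let $x<T(S)\wedge\sigma$. The probability of no success on $[x,y]$ is $L(n,y)/L(n,x)$. On that event, $e^{\int_x^y\gamma_sds}=h(n,x)/h(n,y)$ by (1). Conditioning on the next success gives
$$
\frac{L(n,x)}{h(n,x)}\,\xi^\sigma(S,x)=\int_x^{T(S)\wedge\sigma}L(n,y)\Big[\frac{c\gamma(n,y)}{h(n,y)}+\xi^\sigma(S+y,y)\Big]dy .
$$
Thus $\xi^\sigma(S,\cdot)$ is absolutely continuous, and almost everywhere
$$
\partial_x\frac{\xi^\sigma(S,x)}{h(n,x)}=\xi^\sigma(S,x)-\frac{c\gamma(n,x)}{h(n,x)}-\xi^\sigma(S+x,x).
$$
Define $J(S,x)=V^\sigma(S,x)+[c+\xi^\sigma(S,x)]/h(n,x)$. Since $\partial_xV^\sigma=-\xi^\sigma$ and $\partial_x(c/h)=c\gamma/h$,
$$
\partial_xJ(S,x)=-\xi^\sigma(S+x,x). \tag{14}
$$

For $y\le t$, the restarts from $(S+t,y)$ and $(S+y,y)$ have the same law of future successes and the same nonnegative integrand in (6). By monotonicity the first stops no later, so $\xi^\sigma(S+t,y)\le\xi^\sigma(S+y,y)$. Because $B^\sigma(S,t)=J(S,t)-V^\sigma(S+t,t)$, for $x\le t<T(S)\wedge\sigma$ we have
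$$
\begin{aligned}
B^\sigma(S,t)+V^\sigma(S+t,x)&=J(S,t)+\int_x^t\xi^\sigma(S+t,y)\,dy\\
&\le J(S,t)+\int_x^t\xi^\sigma(S+y,y)\,dy=J(S,x).
\end{aligned} \tag{15}
$$
Equality holds when $x=t$.

**Step 3: Verification for a fixed horizon.** Fix any strategy. Consider the bonuses $B^\sigma$ received by date $t$, minus $cx_t$, plus $V^\sigma(S_t,x_t)$. Before $\tau\wedge\sigma$, at $(S,x)=(S_t,x_t)$, this process has drift
$$
a_t\Big\{h(n,x)\big[B^\sigma(S,t)+V^\sigma(S+t,x)-V^\sigma(S,x)\big]-c-\xi^\sigma(S,x)\Big\}.
$$
By (15) and the definition of $J$, the drift is nonpositive, and it is zero under full effort. At $\tau\wedge\sigma$ the term $V^\sigma$ is nonnegative, and it is zero under full effort. Hence every strategy earns at most $V^\sigma(\varnothing,0)$, and full effort earns exactly this amount.

**Step 4: Averaging over horizons.** Let $\sigma$ be independent and exponential with rate $r$. By Fubini's theorem,
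$$
\mathbb E_\sigma[\xi^\sigma(S,x)]=e^{-rx}\xi(S,x),\qquad \mathbb E_\sigma[V^\sigma(S,x)]=e^{-rx}V(S,x).
$$
Consequently, $\mathbb E_\sigma[\mathbf 1\{\sigma>t\}B^\sigma(S,t)]=e^{-rt}B(S,t)$. The discounted payoff of any strategy under $B$ is therefore the average of its fixed-horizon payoffs under $B^\sigma$. By Step 3, full effort is optimal and earns $V(\varnothing,0)$, which is finite by (13).

**Step 5: The rent.** Since $\mathbb P(N_x=0)=L(0,x)$, Tonelli's theorem gives
$$
V(\varnothing,0)=c\,\mathbb E\int_0^\tau e^{-rt}\gamma_t\Big[\int_0^t\frac{\mathbf 1\{N_x=0\}}{L(0,x)}\,e^{\int_x^t\gamma_sds}\,dx\Big]dt .
$$
The bracket solves (3), so it equals $M_t$. The last assertion follows from Theorem 1. ∎

### Remaining proof of Theorem 3

Under $\tau^g$, equation (14) reads $\partial_tJ(n,t)=-\xi^\sigma(n+1,t)=\partial_tV^\sigma(n+1,t)$. Thus $B^\sigma(n,t)$ is constant in $t$. Letting $t\uparrow T_n\wedge\sigma$ gives
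$$
B^\sigma(n,t)=\frac{c}{h(n,T_n\wedge\sigma)}-V^\sigma(n+1,T_n\wedge\sigma).
$$
The last term vanishes when $\sigma\le T_n$. Averaging over $\sigma$ conditional on $\sigma>t$, as in Step 4, yields (8). ∎

## Appendix B: Omitted Proof in Section 4

### Proof of Theorem 4

**Step 1: The stopping problem.** By (3), $(N_t,t,M_t)$ is Markov. Let $F(n,t,m)$ be the continuation value in (9). Since $\kappa\ge0$, we have $0\le F\le vW_{c/v}$, so we may restrict attention to $\tau\le\tau^{c/v}$. On this range the gain is dominated by an integrable variable, by (13). Hence $\tau^*$ is the first date at which $F=0$. In particular $\tau^*\le\tau^{c/v}$, and Lemma 1 gives condition (ii) of monotonicity.

**Step 2: Monotonicity.** Consider two paths with $N'_s\ge N_s$, starting from $M'\le M$. While $s<T_{N_s}(c/v)$, regularity and the ordering of the deadlines give $\gamma(N'_s,s)\le\gamma(N_s,s)$. Also $\mathbf 1\{N_s'=0\}\le\mathbf 1\{N_s=0\}$. Comparison in (3) then yields
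$$
M'_s\le M_s,\qquad \kappa'_s\le\kappa_s,\qquad h'_s\ge h_s. \tag{16}
$$

Now start from $(n',t,m')$ and $(n,t,m)$ with $n'\ge n$ and $m'\le m$. Because $h$ increases in the count, the two processes can be coupled so that $N'\ge N$ and each remains Markov in the joint filtration. Apply the optimal rule for the second process to the first, as a randomized rule. By (16), $F(n',t,m')\ge F(n,t,m)$.

Finally, moving a success earlier produces a path $N'\ge N$. At every date before $N$ is stopped, (16) gives $F(N'_t,t,M'_t)\ge F(N_t,t,M_t)>0$. This proves condition (i).

By Theorem 2, the bonuses (7) implement $\tau^*$ with profit (9). The mechanism is therefore optimal if they are nonnegative. Since $\xi,V\ge0$,
$$
B(S,t)\ge\frac{c}{h(n,t)}-V(S+t,t). \tag{17}
$$

**Step 3: Gamma priors.** Regularity holds because $\gamma$ does not depend on $n$. By (10), after $t_1$ the rule $\tau^*$ follows the deadlines for cutoff $c(1+\kappa_{t_1})/v$. Theorem 3 shows that every bonus after the first is positive.

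For the first bonus, $\gamma_te^{\int_x^t\gamma_sds}=1/(\beta+x)$. Thus $\xi(S,x)\le c/[r(\beta+x)]$ and $V(S,x)\le c/[r^2(\beta+x)]$. By (17),
$$
B(\varnothing,t)\ge\frac{c(\beta+t)}{\alpha}-\frac{c}{r^2(\beta+t)},
$$
which is nonnegative when $r\beta\ge\sqrt\alpha$.

**Step 4: Two-point priors.** Let $g=c/v$. Since $W_g\le(\lambda_1-g)/r$, we may take $\underline h=rg/(r+\lambda_1-g)$, which does not depend on $\lambda_0$. Moreover,
$$
\gamma=\lambda_0+\lambda_1-h-\lambda_0\lambda_1/h
$$
decreases in $h$ for $h\ge\sqrt{\lambda_0\lambda_1}$. Regularity therefore holds in case (b), and in case (c) for small $\lambda_0$. By (13) and (17), the bonuses are nonnegative if, for all $t<T_n(g)$,
$$
\int_0^\infty e^{-rs}\operatorname{Var}(n+1,t+s)\,ds\le\frac{r\underline h}{\lambda_1}. \tag{18}
$$
In case (b), this follows from $\operatorname{Var}\le(\lambda_1-\lambda_0)^2/4$.

In case (c), take $\lambda_0\le\underline h/2$. The odds of $\lambda_1$ at $(n,t)$ are $(h-\lambda_0)/(\lambda_1-h)\ge\underline h/(2\lambda_1)$. At $(n+1,t+s)$ they are at least $\underline he^{-\lambda_1s}/(2\lambda_0)$. Hence
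$$
\operatorname{Var}(n+1,t+s)\le\lambda_1^2\min\{1,\ 2\lambda_0e^{\lambda_1s}/\underline h\}.
$$
By dominated convergence, the left side of (18) tends to zero as $\lambda_0\downarrow0$, uniformly in $(n,t)$ and in the prior weights. ∎

## Appendix C: Omitted Proofs in Section 5

### Proof of Theorem 5

Fix agent $i$ and let his rivals work fully. Their records, in their own operating times, are independent of $\Lambda_i$ and unaffected by his effort.

**Step 1: Delay as a random cutoff.** Fix $y\ge0$. The deadlines are continuous in the cutoff, and almost surely no success occurs exactly at a deadline. Thus each $\tau_j$ is almost surely continuous at $y$. Fixing agent $i$'s record up to $t$ fixes $y=Y_i(t)$, so ties in (11) have probability zero. For the same reason, up to null events,
$$
\{t<\tau_i(\Gamma_i)\}=\{\Gamma_i<y\}.
$$
For $y>0$, the probability of this event given the rivals' records is $\exp(-r\sum_{j\ne i}\tau_j(y))$. The discount factor at date (11) is therefore the average over $Z$ of
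$$
e^{-rt}\,\mathbf 1\{t<\tau_i(\Gamma_i)\}. \tag{19}
$$

**Step 2: The lower bound.** The deviation in Theorem 1 uses only the agent's own record. Average his pay and discount factors over the rivals' records to obtain $w\ge0$ and $q$. By (19) and the independence of $\Gamma_i$ from his record, the bound (4) equals $U_i^*$.

**Step 3: Implementation.** Consider an auxiliary problem in which agent $i$ observes $Z$ and all rivals' records at the outset. He then faces the rule $\tau_i(\Gamma_i)$ and the bonuses $B_i^{\Gamma_i}$. By Theorem 3, full effort is optimal and earns $U_i^*$ in expectation.

Every strategy in the actual game is available in the auxiliary problem. By Step 1, it has the same expected effort cost in both. To compare pay, write expected pay as an integral over $t$ and over his record up to $t$, using a unit-rate Poisson process as reference measure. Fix $t$ and the record, so that $y=Y_i(t)$ is a constant. The density of this record and his success intensity at $t$ depend on the rivals only through what he has observed, which is $\mathcal G_y$-measurable. They do not depend on $Z$.

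We may therefore replace $\mathbf 1\{\Gamma_i<y\}B_i^{\Gamma_i}(n,t)$ by its conditional expectation given $\mathcal G_y$. This equals the bonus (12) multiplied by $\exp(-r\sum_{j\ne i}\tau_j(y))$. Expected pay is thus the same in both problems, and full effort is a best response with rent $U_i^*$. ∎

### Proof of Theorem 6

We first fix one agent and a cutoff $g$. Write $g_*=\max\{g,\underline\lambda\}$. We show that
$$
rR(g)\to c\,\mathbb E\big[(\log(\Lambda/g_*))^+\big]. \tag{20}
$$

**Step 1: Stopping.** We have
$$
rW_g(0,0)=\mathbb E[(\Lambda-g)(1-e^{-r\tau^g})]\le\mathbb E[(\Lambda-g)^+].
$$
The upper bound is approached by operating until $r^{-1/2}$ and then continuing forever if and only if the posterior mean exceeds $g$. Since $G$ is atomless, it follows that
$$
e^{-r\tau^g}\to\mathbf 1\{\Lambda<g\}\quad\text{in probability}. \tag{21}
$$

**Step 2: Beliefs.** Suppose $x\to\infty$ and $n/x\to z\in(0,\bar\lambda]$. The posterior density relative to $G$ is proportional to $\exp\{x[(n/x)\log\lambda-\lambda]\}$. The bracket converges uniformly on the support to $z\log\lambda-\lambda$, whose unique maximizer there is $\max\{z,\underline\lambda\}$. By full support, the posterior mass outside any neighborhood of this point is exponentially small in $x$.

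**Step 3: Bonuses.** Fix $u>0$ and $\lambda>g$ in the support. Let $t=u/r<T_n$ and $rn\to\lambda u$. Put $\sigma=(u+\zeta)/r$, where $\zeta$ is a unit exponential variable. The bracket in (8) lies between $c/g$ and $c/h(n,T_n)$, so
$$
\mathbb E_\zeta\Big[\frac{c}{\max\{h(n,\sigma),g\}}\Big]\le B(n,t)\le\mathbb E_\zeta\Big[\frac{c}{h(n,\sigma\wedge T_n)}\Big]\le\frac c{\underline\lambda}. \tag{22}
$$
By Step 2, $h(n,\sigma)\to\max\{\lambda u/(u+\zeta),\underline\lambda\}$.

Let $s=\sigma\wedge T_n$, so that $h(n,s)\ge h(n,\sigma)$. We claim that also $\liminf h(n,s)\ge g$. Otherwise, take a subsequence on which $rs$ converges and $h(n,s)$ tends to a limit below $g$. Step 2 then gives
$$
W_g(n+1,s)\le\mathbb E_{n+1,s}[(\Lambda-g)^+]/r\to0.
$$
This contradicts $h(n,s)[1+W_g(n+1,s)]\ge g$.

The two expectations in (22) therefore have the same limit, and
$$
\lambda B(n,t)\to c\,\mathbb E_\zeta\Big[\min\Big\{\frac{u+\zeta}{u},\frac{\lambda}{g_*}\Big\}\Big].
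$$

**Step 4: Rent.** Changing variables gives
$$
rR(g)=\int_0^\infty e^{-u}\,\mathbb E\Big[\mathbf 1\{\tau^g>u/r\}\big(\Lambda B(N_{u/r},u/r)-c\big)\Big]du .
$$
Almost surely $rN_{u/r}\to\Lambda u$. By (21), the indicator converges in probability to $\mathbf 1\{\Lambda>g\}$. If $u$ and $\zeta$ are independent unit exponentials, then $u/(u+\zeta)$ is uniform on $[0,1]$, and
$$
\int_0^1\min\{1/p,k\}\,dp=1+\log k\qquad(k\ge1).
$$
Dominated convergence, justified by (22), proves (20).

**Step 5: Rivals.** For $y>0$, (21) and independence give
$$
\mathbb P(\Gamma_i<y)=\prod_{j\ne i}\mathbb E[e^{-r\tau_j(y)}]\to\prod_{j\ne i}\mathbb P(v_j\Lambda_j-c_j<y).
$$
So $\Gamma_i$ converges in distribution to $\max_{j\ne i}(v_j\Lambda_j-c_j)^+$. The functions $rR_i(g)$ are nonincreasing and vanish for $g\ge\bar\lambda_i$, and their limit is continuous. Convergence in (20) is therefore uniform on $[c_i/v_i,\infty)$. Substituting $g=(c_i+\Gamma_i)/v_i$ and taking expectations completes the proof. ∎
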